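# The fractional Sobolev–Poincaré inequality in John domains: sharp constants and a converse without the separation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurri-Syrjänen and Vähäkangas proved a fractional Sobolev–Poincaré inequality of order $\delta$, with a truncated seminorm, in unbounded John domains. We determine its best constant, jointly in $\delta$, the truncation parameter and the John constant, up to factors depending only on $n$ and $p$. We also prove a converse for arbitrary domains: as $\delta\to0$, the constant stays bounded on John domains, but it is at least of order $\delta^{-n/(n-1)}$ on every domain that fails the carrot form of the John condition. This rate is sharp. In particular, for each fixed $\delta$ the inequality holds on some non-John domains. At the endpoint $\delta=0$, the improved Poincaré inequality characterizes John domains among all domains of finite measure.

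## 1. Introduction

Throughout,
$$n\ge2,\quad 1\le p<\infty,\quad 0<\delta,\tau<1,\quad \delta p<n,\quad q=\frac{np}{n-\delta p},\quad \frac1{p'}=1-\frac1p .$$
Constants $C$ depend **only on $n$ and $p$**. For a domain $D\subsetneq\mathbb R^n$ put $d(x)=d_D(x)=\operatorname{dist}(x,\partial D)$ and
$$E_D(u)=\left(\frac{1-\delta}{\tau^{(1-\delta)p}}\int_D\int_{B(x,\tau d(x))}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\right)^{1/p}.$$
Let $S_\delta(D)\in(0,\infty]$ be the least constant $S$ such that
$$\inf_{a\in\mathbb R}\|u-a\|_{L^q(D)}\le S\,E_D(u)\tag{1.1}$$
for all measurable $u$ with $E_D(u)<\infty$. Let $S^0_\delta(D)\le S_\delta(D)$ be the least constant for $u\in\operatorname{Lip}_c(D)$, the Lipschitz functions with compact support in $D$.

A *$c$-John curve*, $c\geq1$, is a unit-speed curve $\gamma$ in $D$ with $d(\gamma(t))\ge t/c$. We use two classes of domains.

* As in [HV2], an unbounded domain is *$c$-John* if any two of its points can be joined by a unit-speed curve $\gamma:[0,\ell]\to D$ with $d(\gamma(t))\ge\min\{t,\ell-t\}/c$.
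* $D$ is a *$c$-carrot domain with centre* $x_0\in D$ if every point can be joined to $x_0$ by a $c$-John curve. It is a *$c$-carrot domain with centre* $\infty$ if a $c$-John curve of infinite length starts at every point (compare [SZ]).

Carrot domains with a finite centre are the usual bounded John domains. By the Arzelà–Ascoli theorem, an unbounded $c$-John domain is $c$-carrot with centre $\infty$.

### Previous results

The main theorem of [HV2] (Theorem 5.1) says that (1.1) holds in unbounded $c$-John domains, with a constant depending in an unspecified way on $n,p,\delta,\tau,c$. The bounded case is in [HV1, DIV], and weighted versions are in [DD, DLV].

On cubes, the sharp dependence on $\delta$ is due to Bourgain–Brezis–Mironescu [BBM] and Maz'ya–Shaposhnikova [MS]. Huang, Lahti, Li and Wang [HLLW] recently obtained the factor $1-\delta$ on bounded John domains for $p=1$, as a consequence of a boxing inequality. Their constant depends in an unspecified way on $\tau$ and $c$. Lorist and Wagenaar [LW] obtain this factor in weighted inequalities on cubes, and note that covering arguments transfer them to John domains.

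In the converse direction, the John condition is known to be necessary for domains of finite measure that have the *separation property* of Buckley and Koskela [BK]. See [DIV, G, HLLW] for the fractional inequality, and [JKK] for the improved Poincaré inequality and the divergence equation.

### New results

Define
$$K(c,\delta)=c^{\,1-\delta+\frac{n-1}{p}}\left(\frac{\min\{c^{\,n-1},\,1/\delta\}}{n-\delta p}\right)^{1/p'} .$$
We use the Lorentz functional
$$\|f\|_{q,p}^p=p\int_0^\infty t^{p-1}|\{x\in D:|f(x)|>t\}|^{p/q}\,dt .$$
By Minkowski's inequality, $\|f\|_{L^q(D)}\le\|f\|_{q,p}$.

**Theorem 1 (sharp form of the inequality).**

(a) *Let $D$ be an unbounded $c$-John domain or a bounded $c$-carrot domain. If $E_D(u)<\infty$, there is $a\in\mathbb R$ with*
$$\|u-a\|_{q,p}\le C\,K(c,\delta)\,E_D(u).$$
*On every $c$-carrot domain with centre $\infty$, this holds with $a=0$ provided $|\{|u|>t\}|<\infty$ for all $t>0$.*

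(b) *For all $c\ge c_0(n)$, all $\tau\le\frac12$ and all admissible $\delta$, there is an unbounded $c$-John domain with $S_\delta(D)\ge K(c,\delta)/C$.*

The factor $1-\delta$ and the Lorentz refinement come from known methods. The new point is the jointly sharp dependence on $c$, $\delta$ and $\tau$.

**Theorem 2 (sharp converse).**

(a) *If $D\subsetneq\mathbb R^n$ is any domain that is not a carrot domain, then for every admissible $\delta$,*
$$S_\delta(D)\ge S_\delta^0(D)\ge C^{-1}(1-\tau)\,\delta^{-n/(n-1)} .$$

(b) *For every $\delta\in(0,1)$ there are a bounded domain and a domain of infinite measure, neither of them a carrot domain, such that for all admissible $p$ and $\tau$,*
$$S_\delta(D)\le C\,\delta^{-n/(n-1)}(n-\delta p)^{-1/p'} .$$

Part (b) shows that the separation property cannot be dropped from the converse in [DIV], for any fixed $\delta$. On the other hand, Theorems 1(a) and 2(a) immediately give a characterization with no side condition.

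**Corollary 3.** *Fix $p$ and $\tau$. For any domain $D\subsetneq\mathbb R^n$, the following are equivalent:*

1. *$D$ is a carrot domain;*
2. *$S^0_\delta(D)$ stays bounded as $\delta\to0$;*
3. $\liminf_{\delta\to0}\delta^{n/(n-1)}S_\delta^0(D)=0$.

*If $|D|<\infty$, one may replace $S^0_\delta$ by $S_\delta$.*

The endpoint $\delta=0$ removes the separation hypothesis from two results of [JKK].

**Theorem 4.**

(a) *A domain $D$ of finite measure satisfies the improved Poincaré inequality*
$$\inf_a\|u-a\|_{L^p(D)}\le A\|d\,\nabla u\|_{L^p(D)},\qquad u\in C^\infty(D),$$
*for some $A<\infty$ if and only if it is a bounded John domain.*

(b) *Let $D$ be bounded and $n<r<\infty$. Then $D$ is a John domain if and only if there is $A<\infty$ such that every $f\in L^r(D)$ of mean zero equals $\operatorname{div}v$ for some $v\in W_0^{1,r}(D)^n$ with $\|v\|_{W^{1,r}}\le A\|f\|_{L^r}$.*

## 2. Local estimates

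For a cube $Q$ with side length $\ell_Q$, put
$$I(Q)=(1-\delta)\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx .$$
If $I(Q)<\infty$, then $u\in L^p(Q)$ by Fubini's theorem. We write $u_Q$ for the mean of $u$ and use the known inequalities [BBM, MS, P]
$$\|u-u_Q\|_{L^q(Q)}\le C(n-\delta p)^{-1/p'}I(Q)^{1/p},\qquad \|u-u_Q\|_{L^p(Q)}\le C\ell_Q^\delta I(Q)^{1/p}.\tag{2.1}$$

Let $\mathcal W$ be a Whitney decomposition of $D$ into closed dyadic cubes with $\operatorname{diam}Q\le\operatorname{dist}(Q,\partial D)\le4\operatorname{diam}Q$. The cubes $Q^*=\frac98Q$ have bounded overlap. Write $I_Q=I(Q^*)$.

**Lemma 2.1.** $\sum_{Q\in\mathcal W}I_Q\le CE_D(u)^p$.

*Proof.* Let $m=\lceil2/\tau\rceil$. For $x,x+h\in Q^*$,
$$|u(x+h)-u(x)|^p\le m^{p-1}\sum_{i=0}^{m-1}\big|u\big(x+\tfrac{i+1}mh\big)-u\big(x+\tfrac imh\big)\big|^p .$$
Integrate against $|h|^{-n-\delta p}\,dh\,dx$, and substitute $z=x+ih/m$ and $h'=h/m$. Then $z\in Q^*$ and $|h'|\le\operatorname{diam}Q^*/m<\tau d(z)$. Hence
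$$I_Q\le(1-\delta)\,m^{(1-\delta)p}\int_{Q^*}\int_{|h'|<\tau d(z)}\frac{|u(z+h')-u(z)|^p}{|h'|^{n+\delta p}}\,dh'\,dz .$$
Now sum over $Q$. ∎

**Lemma 2.2.** *If $u$ is locally Lipschitz, then $E_D(u)\le C(1-\tau)^{-1}\|d^{1-\delta}\nabla u\|_{L^p(D)}$.*

*Proof.* Use $|u(x+h)-u(x)|^p\le|h|^p\int_0^1|\nabla u(x+th)|^p\,dt$ and substitute $z=x+th$. The condition $|h|<\tau d(x)$ implies $|h|<R:=\tau d(z)/(1-\tau)$. Finally,
$$\int_{|h|<R}|h|^{(1-\delta)p-n}\,dh\le \frac{CR^{(1-\delta)p}}{1-\delta}.\qquad∎$$

## 3. Proof of Theorem 1(a)

We combine Boman–Bojarski chaining [B], a Hedberg-type splitting of scales, and Maz'ya's truncation method (see [DIV] for its fractional form). Write $E=E_D(u)$ and
$$b_Q=\ell_Q^{\delta-n/p}I_Q^{1/p}=\ell_Q^{-n/q}I_Q^{1/p}.$$

**Chains.** By (2.1), touching Whitney cubes satisfy $|u_{Q^*}-u_{R^*}|\le C(b_Q+b_R)$. Consequently, if an arc in $D$ joins $Q$ to $R$, then
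$$|u_{Q^*}-u_{R^*}|\le C\sum\{b_P:\ P\in\mathcal W\text{ meets the arc}\}.\tag{3.1}$$

Let $\gamma$ be a $c$-John curve starting at $x$, and let $\mathcal C(\gamma)$ be the family of Whitney cubes that meet it. If $\gamma(t)\in Q$, then $t\le Cc\,\ell_Q$ and $d(x)\le(1+c)\,d(\gamma(t))$. Therefore:

* (i) $x\in\lambda Q$ for all $Q\in\mathcal C(\gamma)$, where $\lambda=Cc$;
* (ii) $\mathcal C(\gamma)$ has at most $Cc$ cubes of each side length $\ell$, since they all meet a curve of length $Cc\ell$;
* (iii) $\ell_Q\ge d(x)/(Cc)$ for all $Q\in\mathcal C(\gamma)$.

By (i), (ii), Hölder's inequality and Lemma 2.1, for $R>0$ and $0<\alpha\le1$,
$$\sum_{Q\in\mathcal C(\gamma),\ \ell_Q>R}b_Q\le C\Big(\frac c{n-\delta p}\Big)^{1/p'}R^{-n/q}E,\tag{3.2}$$
$$\sum_{Q\in\mathcal C(\gamma),\ \ell_Q\le R}b_Q\le C\Big(\frac c\alpha\Big)^{1/p'}R^\alpha\Big(\sum_{Q\in\mathcal W}\ell_Q^{(\delta-\alpha)p-n}I_Q\,\chi_{\lambda Q}(x)\Big)^{1/p}.\tag{3.3}$$

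**The constant $a$.** If $\gamma$ has infinite length, (3.1) and (3.2) show that the means $u_{Q^*}$ with $Q\ni\gamma(t)$ converge to a limit $a_\gamma$ as $t\to\infty$. We define $a(u)$ in three situations.

1. *$D$ is an unbounded $c$-John domain.* Given infinite $c$-John curves $\gamma$ and $\gamma'$, join $\gamma(t)$ to $\gamma'(t)$ as in the definition. The two halves of the joining curve are $c$-John curves starting at points where $d\ge t/c$. By (iii), (3.1) and (3.2), the difference of the corresponding means tends to $0$. So $a(u):=a_\gamma$ does not depend on $\gamma$.
2. *$D$ has centre $\infty$, and $u$ is bounded and vanishes outside a set of finite measure.* Then every $a_\gamma$ is $0$, and we put $a(u)=0$.
3. *$D$ has centre $x_0\in Q_0\in\mathcal W$.* Put $a(u)=u_{Q_0^*}$.

In each case, let $\gamma_x$ be a $c$-John curve from $x$ to the centre. Then
$$|u(x)-a(u)|\le g(x)+C\sum_{Q\in\mathcal C(\gamma_x)}b_Q,\qquad g=\sum_{Q\in\mathcal W}|u-u_{Q^*}|\chi_Q .\tag{3.4}$$

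**Weak type.** By (2.1), Lemma 2.1 and $q\ge p$,
$$\|g\|_q\le C(n-\delta p)^{-1/p'}E .$$
By (3.3) with $\alpha=\delta$, the cubes with $\ell_Q\le R$ contribute at most $R^\delta G_1(x)$ to the sum in (3.4), where
$$\|G_1\|_p\le C(c/\delta)^{1/p'}c^{n/p}E .$$
By (i), they also contribute at most $R^\delta G_2(x)$, where $G_2=\sum_Q\ell_Q^{-n/p}I_Q^{1/p}\chi_{\lambda Q}$. For $a_Q\ge0$ we have Bojarski's inequality
$$\Big\|\sum a_Q\chi_{\lambda Q}\Big\|_p\le C\lambda^n\Big\|\sum a_Q\chi_Q\Big\|_p .$$
It is trivial for $p=1$. For $p>1$ it follows by duality from $\int_{\lambda Q}|\phi|\le C\lambda^n\int_Q\mathcal M\phi$, where $\mathcal M$ is the maximal operator. Thus $\|G_2\|_p\le Cc^nE$. The better of $G_1,G_2$, which we call $G$, satisfies
$$\|G\|_p\le Cc^{1+(n-1)/p}\min\{c^{n-1},1/\delta\}^{1/p'}E .$$

Given $m>0$, take $R=m^{1/n}/c$. Outside a set of measure $m$ we have $g\le(2/m)^{1/q}\|g\|_q$ and $G\le(2/m)^{1/p}\|G\|_p$. Together with (3.2), this gives $|u-a(u)|\le CKm^{-1/q}E$ outside that set, where $K=K(c,\delta)$. Hence
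$$\sup_{t>0}\ t\,|\{|u-a(u)|>t\}|^{1/q}\le CK\,E_D(u).\tag{3.5}$$

**Truncation.** In an unbounded John domain, subtract $a(u)$ from $u$. By (3.5), all sets $\{|u|>t\}$ with $t>0$ then have finite measure. In the bounded case, subtract a median of $u$.

Let $v$ be $u_+$ or $u_-$, and let $v_k=\min\{(v-2^k)_+,2^k\}$ for $k\in\mathbb Z$. We claim that
$$2^k|\{v\ge2^{k+1}\}|^{1/q}\le CK\,E_D(v_k).\tag{3.6}$$
If the centre is $\infty$, this is (3.5) in situation 2. If $D$ is bounded, then $|\{v_k=0\}|\ge|\{v_k=2^k\}|$, and $|v_k-a(v_k)|\ge2^{k-1}$ on one of these two sets. So (3.5) again gives (3.6).

Since $\sum_k|v_k(x)-v_k(y)|=|v(x)-v(y)|$, we have $\sum_kE_D(v_k)^p\le E_D(u)^p$. Summing the $p$-th powers of (3.6) proves the theorem. ∎

In the bounded case, (3.5) shows that a median differs from $a(u)$ by at most $CK|D|^{-1/q}E$. So we also have
$$\|u-u_{Q_0^*}\|_{L^q(D)}\le CK\,E_D(u).\tag{3.7}$$

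## 4. The converse

In this section $\delta=0$, with $q=p$, is allowed. The plan is to blow up a non-carrot domain to a domain of finite inradius, and to bound the Sobolev constant of any such domain from below.

Let $\varrho(x,y)=\inf_\gamma\int_\gamma ds/d$ be the quasihyperbolic metric. We use these standard facts.

* Any two points are joined by a geodesic [GO].
* $\log d$ is $1$-Lipschitz with respect to $\varrho$, and $\varrho(x,z)\le1$ for $z\in B(x,d(x)/2)$.
* If $\phi$ is $A$-Lipschitz with respect to $\varrho$, then $d\,|\nabla\phi|\le A$ almost everywhere.

**Lemma 4.1.** *Suppose that $D$ is not a carrot domain, and that $\inf_a\|u-a\|_{L^q(D)}\le A\|d^{1-\delta}\nabla u\|_{L^p(D)}$ for all $u\in\operatorname{Lip}_c(D)$. Then there is a domain $\Omega$ with $\sup_\Omega d_\Omega<\infty$ such that*
$$\|u\|_{L^q(\Omega)}\le2A\,\|d_\Omega^{1-\delta}\nabla u\|_{L^p(\Omega)},\qquad u\in\operatorname{Lip}_c(\Omega).$$

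*Proof.* Call $x$ *$R$-good* if there is $y$ with $\varrho(x,y)\le R$ and $d(y)=2d(x)$. A geodesic of $\varrho$-length at most $R$ starting at $x$ has Euclidean length at most $Re^Rd(x)$, and $d\ge e^{-R}d(x)$ on it.

If every point is $R$-good, then concatenating such geodesics produces infinite $2Re^{2R}$-John curves, so $D$ is a carrot domain.

Suppose next that $|D|<\infty$ and that every point with $d<1/R$ is $R$-good. The same procedure then reaches the compact set $\{d\ge1/R\}$. One more geodesic of bounded $\varrho$-length reaches a fixed point $x_0$. Again $D$ is a carrot domain.

Hence there are points $x_j$, with $x_j$ not $j$-good, such that the domains $D_j=(D-x_j)/d(x_j)$ have infinite measure or measure tending to infinity. By continuity along geodesics, $d_{D_j}<2$ on the quasihyperbolic ball of radius $j$ about $0$.

The functions $\operatorname{dist}(\cdot,\mathbb R^n\setminus D_j)$ equal $1$ at the origin. Along a subsequence, they converge locally uniformly to $\operatorname{dist}(\cdot,F)$ for some nonempty closed set $F$. Let $\Omega$ be the component of $\mathbb R^n\setminus F$ containing $0$. Every compact subset of $\Omega$ lies in $D_j$ for large $j$, and $d_{D_j}\to d_\Omega$ uniformly on it. A fixed polygonal path in $\Omega$ starting at $0$ has bounded quasihyperbolic length in $D_j$ for large $j$. Therefore $d_\Omega\le2$ on $\Omega$.

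The assumed inequality is scale invariant, so it holds in each $D_j$. Let $u\in\operatorname{Lip}_c(\Omega)$. For large $j$, $u$ vanishes on a subset of $D_j$ of measure at least $|\operatorname{supp}u|$. Thus, for every $a$,
$$\|u\|_q\le\|u-a\|_{L^q(D_j)}+|a|\,|\operatorname{supp}u|^{1/q}\le2\|u-a\|_{L^q(D_j)} .$$
Let $j\to\infty$. ∎

Now let $\Omega$ be a domain with $d=d_\Omega\le1$, and let $\delta>0$ and $L\ge1$. Put
$$T=\frac L\delta,\qquad h(x)=\sup_{y\in\Omega}\Big(\delta\log d(y)-\frac{\varrho(x,y)}T\Big),\qquad H=h-\delta\log d\ge0,\qquad f(x)=e^{-|x|/(2T)} .$$
With respect to $\varrho$, the function $h$ is $\frac1T$-Lipschitz and $\log f$ is $\frac1{2T}$-Lipschitz.

The next lemma says that $h$, although it varies very slowly, stays close to $\delta\log d$ on average. The exponent $n-1$ arises as in the mean porosity estimate of Koskela and Rohde [KR].

**Lemma 4.2.** *There is $\varepsilon=\varepsilon(n,p)\in(0,1)$ such that, if $\delta L^{n-1}\le\varepsilon$, then $\|fe^H\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}$.*

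*Proof.* Put $F=fe^H$. For $M>0$ put $F_M(x)=\min\{F(x),Me^{-|x|/L}\}$, so that $F_M\in L^p(\Omega)$.

Fix $x$ with $H(x)>2$. Choose $y$ with
$$\delta\log d(y)-\varrho(x,y)/T>h(x)-1 .$$
Let $\gamma:[0,t_1]\to\Omega$ be a geodesic from $x$ to $y$, parametrized by $\varrho$-length. Using $y$ in the definition of $h(\gamma(t))$, we get
$$h(\gamma(t))\ge h(x)-1+t/T .\tag{4.1}$$

Set $r(t)=d(x)+|\gamma(t)-x|\ge d(\gamma(t))$ and $\omega(t)=d(\gamma(t))/r(t)$. Since $|\gamma'|=d(\gamma)$, we have $(\log r)'\le\omega$ almost everywhere. With
$$J(t)=\delta\int_0^t\omega\,\chi_{\{\omega\ge1/(2L)\}}\,ds,$$
it follows that
$$\delta\log\frac{d(\gamma(t))}{d(x)}\le\delta\log\frac{r(t)}{r(0)}\le J(t)+\frac t{2T}.\tag{4.2}$$
At $t=t_1$ the left side exceeds $H(x)-1+t_1/T$, so $J(t_1)>1$. Choose $t_0$ with $J(t_0)=1$. For $t\le t_0$, (4.1) and (4.2) give
$$H(\gamma(t))\ge H(x)-2+\frac t{2T},\qquad\text{and hence}\qquad F(\gamma(t))\ge e^{-2}F(x).$$

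Suppose that $t\le t_0$, $\omega(t)\ge1/(2L)$ and $z\in B_t:=B(\gamma(t),d(\gamma(t))/2)$. Then
$$|x-z|\le\tfrac32r(t)\le6L\,d(z),\qquad\omega(t)\le\frac{3d(z)}{|x-z|},\qquad|B_t|\ge \frac{d(z)^n}{C} .$$
Moreover $F_M(z)\ge e^{-6}F_M(x)$, because $\log F$ is $3$-Lipschitz for $\varrho$ and $|x-z|\le6L$.

Since $\gamma$ is a geodesic, each $z$ belongs to $B_t$ for a set of $t$ of measure at most $2$. Averaging over $B_t$ and integrating in $t$, we obtain
$$F_M(x)^p=F_M(x)^pJ(t_0)\le C\delta\int_{\{z\in\Omega:\ |x-z|\le6Ld(z)\}}\frac{F_M(z)^p}{d(z)^{n-1}|x-z|}\,dz .$$
Integrate this over $\{H>2\}$, and use $F\le e^2f$ elsewhere. By Fubini's theorem,
$$\int_\Omega F_M^p\le e^{2p}\int_\Omega f^p+C\delta L^{n-1}\int_\Omega F_M^p .$$
For small $\varepsilon$ the last term can be absorbed. Let $M\to\infty$. ∎

**Proposition 4.3.** *Suppose that $\sup_\Omega d<\infty$ and that, for some $A<\infty$,*
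$$\|u\|_{L^q(\Omega)}\le A\|d^{1-\delta}\nabla u\|_{L^p(\Omega)},\qquad u\in\operatorname{Lip}_c(\Omega).\tag{4.3}$$
*Then $\delta>0$ and $A\ge C^{-1}\delta^{-n/(n-1)}$.*

*Proof.* By scaling, assume $d\le1$. Write $[t]=\min\{1,t_+\}$.

First, (4.3) extends to all locally Lipschitz $u$ with $d^{-\delta}u\in L^p(\Omega)$. Indeed, apply it to $u\zeta_\eta$, where $\zeta_\eta=[d/\eta-1]\,[2-\eta|x|]$ and $0<\eta<1$. We have $d|\nabla\zeta_\eta|\le3$, and $\nabla\zeta_\eta=0$ outside $\{d\le2\eta\}\cup\{|x|\ge1/\eta\}$. So $\|d^{1-\delta}u\nabla\zeta_\eta\|_p\to0$ as $\eta\to0$, and Fatou's lemma applies.

If $\delta=0$, the function $u=e^{-s|x|}$ gives $1\le As$ for every $s>0$, which is absurd. If $\delta>\varepsilon$, a bump function supported in a ball $B(x,d(x)/2)$ gives $A\ge1/C$, which suffices.

Let $0<\delta\le\varepsilon$ and take $L=(\varepsilon/\delta)^{1/(n-1)}$. For $j\in\mathbb Z$ and $i\in\mathbb Z^n$ put
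$$R_j=Te^{(j+1)/\delta},\qquad u_{j,i}=f\cdot(1-|h-j|)_+\prod_{l=1}^n\big(1-|x_l/R_j-i_l|\big)_+,\qquad\Omega_{j,i}=\{u_{j,i}>0\}.$$
Then $\sum_{j,i}u_{j,i}=f$, and the sets $\Omega_{j,i}$ have overlap at most $2^{n+1}$.

On $\Omega_{j,i}$ we have $d\le e^{h/\delta}\le R_j/T$. Hence $d|\nabla u_{j,i}|\le Cf/T$ there, while $\nabla u_{j,i}=0$ almost everywhere else. Also $R_j^\delta d^{-\delta}\le e^2T^\delta e^H$ on $\Omega_{j,i}$. In particular, $d^{-\delta}u_{j,i}\in L^p(\Omega)$ by Lemma 4.2.

The set $\Omega_{j,i}$ lies in a cube of side $2R_j$. So Hölder's inequality and (4.3) give
$$\|u_{j,i}\|_p\le(2R_j)^\delta\|u_{j,i}\|_q\le CA\,T^{\delta-1}\|fe^H\|_{L^p(\Omega_{j,i})}.$$
Summing $p$-th powers and using Lemma 4.2, we get
$$\|f\|_p\le CA\,T^{\delta-1}\|f\|_p .$$
Finally, $T=\varepsilon^{1/(n-1)}\delta^{-n/(n-1)}$ and $T^\delta\le\delta^{-2\delta}\le C$. ∎

**Proof of Theorem 2(a).** If $S_\delta^0(D)<\infty$, Lemma 2.2 gives the hypothesis of Lemma 4.1 with $A=CS^0_\delta(D)/(1-\tau)$. Apply Proposition 4.3 to the resulting domain $\Omega$. ∎

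**Proof of Theorem 4.** (a) It is known that bounded John domains satisfy the inequality; see [H] and [JKK, Theorem 2.1]. Conversely, the inequality passes to $\operatorname{Lip}_c(D)$ by mollification. By Lemma 4.1 and Proposition 4.3 with $\delta=0$, $D$ is a carrot domain. Its centre is finite because $|D|<\infty$.

(b) Solvability on John domains is the theorem of [ADM]. For the converse we use the duality argument of [JKK]. For $r>n$, Hardy's inequality $\|v/d\|_r\le A'\|\nabla v\|_r$ holds on $W_0^{1,r}(D)$ [JKK, Lemma 4.1]. So for $u\in\operatorname{Lip}_c(D)$ and $f$ of mean zero,
$$\Big|\int_Dfu\Big|=\Big|\int_Dv\cdot\nabla u\Big|\le AA'\|f\|_r\|d\,\nabla u\|_{r'} .$$
By duality, the inequality in (a) holds on $\operatorname{Lip}_c(D)$ with exponent $r'$. As above, $D$ is a John domain. ∎

## 5. Two interlaced trees

The sharpness statements use two disjoint John domains whose common boundary has dimension at least $n-\sigma$ and whose John constants are $O(\sigma^{-1/(n-1)})$. In this section constants depend only on $n$.

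Fix $0<\sigma\le\frac12$. Let $\Gamma_0$ be the union of all lines parallel to the coordinate axes through points of $\frac12\mathbb Z^n$. Put $\Gamma_k=3^{-k}\Gamma_0$, so that $\Gamma_k\subset\Gamma_{k+1}$.

**Lemma 5.1.** *There is $\theta_0(n)\in(0,1)$ such that, with $\theta=\theta_0\sigma^{1/(n-1)}$, the compact set*
$$Z=\{x\in[0,\tfrac12]^n:\ \operatorname{dist}(x,\Gamma_k)\ge\theta3^{-k}\text{ for all }k\ge0\}$$
*carries a probability measure $\mu$ with $\mu(B(x,r))\le Cr^{n-\sigma}$ for all $x$ and $r$.*

*Proof.* Let $s$ be the least integer with $3^{s(n-1-\sigma)}\ge n2^n/\sigma$. Since $\sigma^{-\sigma}$ is bounded, $3^s\le C\sigma^{-1/(n-1)}$.

Words of length $k$ over $\{0,1,2\}^n$ label the triadic subcubes of $[0,\frac12]^n$ of generation $k$. Call a word of length $s$ *bad* if at least $n-1$ of its coordinate strings are $0\cdots0$ or $2\cdots2$. There are at most $n2^{n-1}3^s$ bad words. Call a word *admissible* if no $s$ consecutive letters of it form a bad word. Let $N_k$ count the admissible words of length $k$, with $N_k=0$ for $k<0$. Then
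$$N_{k+1}\ge3^nN_k-n2^{n-1}3^sN_{k+1-s}.$$
With $\beta=3^{n-\sigma}$, we have
$$n2^{n-1}3^s\beta^{1-s}\le3^n\sigma/2\le3^n-\beta .$$
By induction, $N_{k+1}\ge\beta N_k$ for all $k\ge0$.

The uniform probability measure on the admissible cubes of generation $m$ gives each cube of generation $k\le m$ mass at most $N_{m-k}/N_m\le\beta^{-k}$. A weak limit point $\mu$ of these measures therefore has the required growth.

If $x\in\operatorname{supp}\mu$, then $x$ lies in a closed admissible cube of every generation. So for each $k$, at least two coordinates of $3^kx$ are at distance at least $3^{-s}/2$ from $\frac12\mathbb Z$. Hence $\operatorname{dist}(x,\Gamma_k)\ge3^{-s-k}/2$. ∎

**Paths.** For each $x\in[-\frac12,\frac12]^n$ fix an expansion $x=\sum_{i\ge1}3^{-i}w_i$ with $w_i\in\{-1,0,1\}^n$. Let $x^{(k)}$ be its partial sums, with $x^{(0)}=0$. Let $P_k(x)$ be the polygonal path from $x^{(k-1)}$ to $x^{(k)}$ that changes the coordinates one at a time, in the order $1,\dots,n$.

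Put $\xi=(\frac12,\dots,\frac12)$ and $o=-2e_1$. For $k\ge1$ and $z\in Z$, call $P_k(z)$ a *red* path of level $k$, and call $\xi+P_k(z-\xi)$ a *blue* path of level $k$. The segment $[o,0]$ is a red path of level $0$. Every path of level $k$ lies in $\Gamma_k$, has length at most $n3^{-k}$, and lies within distance $2n3^{-k}$ of $Z$.

**Lemma 5.2.** *Paths of opposite colours and of levels $j\le k$ are at distance at least $\theta3^{-j}/(4n+1)$.*

*Proof.* Take a point on each path, and let $\Delta$ be their distance. We first show that $\Delta\ge3^{-k}/2$.

Call $3^{-i}\mathbb Z$ the red lattice of level $i$, and $\frac12+3^{-i}\mathbb Z$ the blue one. Both increase with $i$, and they are at distance $3^{-i}/2$ from each other. Every coordinate of a point on a path of level $k$ is within $3^{-k}$ of the level $k-1$ lattice of its colour. So $\Delta\ge\frac32 3^{-k}-3^{-k}$ whenever the other point has a coordinate in its own lattice of level $k-1$.

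This covers the case $j<k$. It also covers the case where $j=k$ and one of the points lies on the segment along which the first coordinate changes, since the second coordinate has not yet moved. In the remaining case, the first coordinates lie in the two lattices of level $k$, and again $\Delta\ge3^{-k}/2$.

By the definition of $Z$, it follows that $\Delta\ge\theta3^{-j}-2n3^{-k}\ge\theta3^{-j}-4n\Delta$. ∎

**Domains.** Let $\kappa=\kappa(n)\le1/(10n)$ be a small positive constant, to be fixed in Section 7. The *tube* of a path of level $k$ is its open $\kappa\theta3^{-k}$-neighbourhood. Tubes miss $Z$. By Lemma 5.2, red tubes miss blue tubes.

For $0<\eta<\theta$, choose a maximal $4\eta$-separated set $\{z_i\}\subset Z$ and put
$$Y=\bigcup_i\big(B(z_i,\eta)\setminus\{z_i\}\big),\qquad U=Y\cup B(o,1)\cup\bigcup(\text{red tubes}),\qquad V=Y\cup\bigcup(\text{blue tubes}).$$
Then $U\cap V=Y$, no $z_i$ belongs to $U\cup V$, and $V$ misses the half-space $\mathbb H=\{x_1<-1\}$.

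**Lemma 5.3.** *$U$ and $V$ are $C/\theta$-carrot domains with centres $o$ and $\xi$, and their John curves may be taken of length at most $C$. There is a probability measure $\nu$ on $Y$ with density at most $C\eta^{-\sigma}$ and with $\nu(B(x,r))\le Cr^{n-\sigma}$ for all $x$ and $r$.*

*Proof.* From a point in a tube, move straight to the nearest point of its path. Then follow the corresponding paths of decreasing level to the centre. On the first segment the distance to the boundary is at least the length travelled. On the path of level $k$, the length travelled is at most $C3^{-k}$, and the distance to the boundary is at least $\kappa\theta3^{-k}$. In $B(o,1)$, move radially.

Traversing the paths of all levels gives, in each colour, a curve $\gamma$ from $z_i$ to the centre with $d(\gamma(t))\ge\theta t/C$. From a point of $B(z_i,\eta)\setminus\{z_i\}$, move radially to the sphere of radius $\eta/2$, then along this sphere to a point $\gamma(t_0)$, and then along $\gamma$. The first two pieces have total length at most $3\eta$, and $t_0\ge\eta/2$. So this is a $C/\theta$-John curve.

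Partition $Z$ into Borel sets $Z_i\subset\overline B(z_i,4\eta)$, and spread the mass $\mu(Z_i)$ uniformly over $B(z_i,\eta)$. The resulting measure $\nu$ has density at most $C\eta^{-\sigma}$, which gives the growth bound for $r\le\eta$. For $r>\eta$, use $\nu(B(x,r))\le\mu(B(x,6r))$. ∎

## 6. Proof of Theorem 2(b)

Take $\sigma=\delta/2$, and put $M=\delta^{-n/(n-1)}(n-\delta p)^{-1/p'}$. The carrot constant $c\le C\delta^{-1/(n-1)}$ of $U$ and $V$ satisfies
$$c^{1+(n-1)/p}\delta^{-1/p'}\le C\delta^{-n/(n-1)},\qquad K(c,\delta)\le CM .$$

**Step 1: the domain $W=U\cup V$ satisfies $S_\delta(W)\le CM$, uniformly in $\eta$.**

Let $X$ be $U$ or $V$, and apply Section 3 in $X$. Note that $E_X(u)\le E:=E_W(u)$. Let $a_X=u_{Q_0^*}$. By (3.7),
$$\|u-a_X\|_{L^q(X)}\le CME.\tag{6.1}$$

We now integrate (3.4) against $\nu$. Since $d_X\le\eta$ on $Y$, the Whitney cubes that meet $Y$ have side at most $\eta$. So (2.1) gives
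$$\int g^p\,d\nu\le C\eta^{\delta p-\sigma}E^p\le CE^p .$$
For the sum in (3.4), use (3.3) with $\alpha=\delta/2$ and $R=\operatorname{diam}X\le C$. This gives
$$\int|u-a_X|\,d\nu\le CE+C\Big(\frac c\delta\Big)^{1/p'}\Big(\sum_Q\ell_Q^{\delta p/2-n}I_Q\,(c\,\ell_Q)^{n-\sigma}\Big)^{1/p}\le C\Big(\frac c\delta\Big)^{1/p'}c^{n/p}E\le CME .$$
The same measure $\nu$ serves for $U$ and for $V$. Hence $|a_U-a_V|\le CME$. Together with (6.1) and $|W|\le C$, this proves Step 1.

**Step 2: assembling the domain.**

Let $D_0$ be the cube $(-1,0)^n$ or the half-space $\{x_1<0\}$. Let $Y_m,U_m,V_m,W_m$ be the sets above for a sequence $\eta_m\to0$. They all lie in one ball $B$. Choose maps
$$\Phi_m(x)=y_m+r_m(x+e_1),$$
with $y_m$ in the face $\{x_1=0\}$ of $D_0$ and $r_m>0$, so that the balls $\Phi_m(B)$ are disjoint and $B_m:=\Phi_m(B(o,1))\subset D_0$. Put
$$D_m=\Phi_m(W_m),\qquad D=D_0\cup\bigcup_{m\ge1}D_m .$$

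Let $E_D(u)<\infty$. By Theorem 1(a) for $m=0$, and by Step 1 and scaling for $m\ge1$, there are constants $a_m$ with
$$\|u-a_m\|_{L^q(D_m)}\le CME_{D_m}(u).$$
For $m\ge1$ we have $B_m\subset D_0\cap D_m$ and $|D_m|\le C|B_m|$. Comparing $a_m$ and $a_0$ on $B_m$ gives
$$\|u-a_0\|_{L^q(D_m)}\le C\|u-a_m\|_{L^q(D_m)}+C\|u-a_0\|_{L^q(B_m)} .$$
Take the $\ell^q$ norm in $m$. Since $\sum_{m\ge1}E_{D_m}(u)^p\le E_D(u)^p$ and $q\ge p$, we obtain $S_\delta(D)\le CM$.

**Step 3: $D$ is not a carrot domain.**

Suppose that $D$ is $c'$-carrot. For all but at most one $m$, the John curve from $\Phi_m(\xi)$ to the centre leaves $\Phi_m(V_m)$. The domain $D$ is the union of the two open sets
$$\Phi_m(V_m)\qquad\text{and}\qquad\Phi_m(U_m)\cup\bigcup_{l\ge0,\ l\ne m}D_l,$$
whose intersection is $\Phi_m(Y_m)$. So the curve meets $\Phi_m(Y_m)$, where $d_D\le r_m\eta_m$. On the other hand, $d_D(\Phi_m(\xi))\ge r_m\kappa\theta/3$. Along a $c'$-John curve, $d(\gamma(0))\le(1+c')\,d(\gamma(t))$. Thus $\kappa\theta/3\le(1+c')\eta_m$, which fails for large $m$. ∎

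## 7. Proof of Theorem 1(b)

Our examples have infinite measure, so $\inf_a\|u-a\|_q=\|u\|_q$ for $u\in L^q(D)$. By Lemma 2.2, it suffices to find a Lipschitz function $u\in L^q(D)$ with
$$\|u\|_q\ge1/C,\qquad\|d^{1-\delta}\nabla u\|_p\le C/K(c,\delta).\tag{7.1}$$

We use the following observation. Let $D=X_1\cup X_2$, where $X_1$ is $c_1$-carrot with centre $x_0$ and John curves of length at most $C(n)$, and $X_2\ni x_0$ is an unbounded $c_1$-John domain. If $d_D(x_0)\ge\frac12$, then $D$ is $C(n)c_1$-John. Indeed, concatenate curves at $x_0$. On the first half of a joining curve in $X_2$ that starts at $x_0$, we have
$$d_D\ge\max\{\tfrac12-t,\ t/c_1\}\ge(1+t)/(5c_1).$$

### Case 1: $\delta p>\frac12$

Here $K(c,\delta)\le Cc^{1-\delta+(n-1)/p}q^{1/p'}$. For $\theta\le1$, let
$$D=B(0,1)\cup\{(x_1,x'):|x'|<\theta x_1\}.$$
The cone is $C(n)/\theta$-John. To see this, join $x$ and $y$ by segments to $\frac{x+y}2+|x-y|e_1$, and use the concavity of the distance to the boundary. By the observation with $x_0=e_1/2$, the domain $D$ is $C_0(n)/\theta$-John. Take $\theta=C_0/c$.

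Let $u=\min\{1,(|x|/2)^{-2n/q}\}$. Then $u\in L^q(D)$ and $\|u\|_q\ge1/C$. For $|x|\ge2$ we have $d(x)\le\theta|x|$. Since $n-\delta p=np/q$,
$$\|d^{1-\delta}\nabla u\|_p^p\le C\theta^{n-1+(1-\delta)p}q^{-p}\int_2^\infty r^{-1-np/q}\,dr\le C\theta^{n-1+(1-\delta)p}q^{1-p}.$$
This proves (7.1).

### Case 2: $\delta p\le\frac12$

Let $D=\mathbb H\cup U$. By Lemma 5.3 and the observation, $D$ is $C_0(n)/\theta$-John. For $c\ge c_0(n)$ we can choose $\sigma\le\frac12$ so that $\theta=C_0/c$. Put
$$N=\lfloor\min\{1/\sigma,1/\delta\}\rfloor,\qquad\eta=\theta^{2n}9^{-N}.$$
Then $K(c,\delta)\le C\theta^{-(1-\delta)-(n-1)/p}N^{1/p'}$.

*The test function.* The density bound in Lemma 5.3 gives $|Y|\ge\eta^\sigma/C(n)\ge v_0$, where $v_0=v_0(n)>0$ does not depend on $\kappa$. For $j\ge0$ and $t>0$,
$$|\{x\in[-2,2]^n:\operatorname{dist}(x,\Gamma_j)<t3^{-j}\}|\le C(n)\,t^{n-1}.\tag{7.2}$$
Choose $\rho=\rho(n)\in(0,1)$ so that the right side is at most $v_0/2$ for $t=2\rho$. With $[t]=\min\{1,t_+\}$, define
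$$\psi_j(x)=\big[3^j\operatorname{dist}(x,\Gamma_j)/\rho-1\big]\,\big[2-3^j\operatorname{dist}(x,Z)\big],\qquad u=\frac1N\sum_{j=1}^N\psi_j .$$
For $j\le N$ the second factor equals $1$ on $Y$, so $\int_Y\psi_j\ge v_0/2$. Hence $\|u\|_q\ge1/C$. Also $|\nabla\psi_j|\le C3^j$, and $u$ is supported in $\{\operatorname{dist}(\cdot,Z)\le\frac23\}\subset[-2,2]^n$.

*The gradient.* Let $\Sigma_k=\{\operatorname{dist}(\cdot,\Gamma_k)<\rho\theta3^{-k}/4\}$. If $j\ge k$, then $\psi_j=0$ on $\Sigma_k$. Indeed, suppose that $x\in\Sigma_k$ and $\psi_j(x)\ne0$. The first factor forces $3^{-j}<\theta3^{-k}/4$. The second then gives
$$\operatorname{dist}(Z,\Gamma_k)<2\cdot3^{-j}+\theta3^{-k}/4<\theta3^{-k},$$
contrary to the definition of $Z$. Therefore, almost everywhere,
$$|\nabla u|\le C3^{\min\{k,N\}}/N\ \text{ on }\Sigma_k,\qquad|\nabla u|\le C3^N/N\ \text{ on }\mathbb R^n.\tag{7.3}$$

*The distance function.* We claim that, if $\kappa(n)$ is small enough, every $x\in D\cap\operatorname{supp}u$ with $r:=d_D(x)>16\eta$ lies in some $\Sigma_k$ for which $r\le\theta3^{-k}$.

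Since $z_i\notin D$, we have $r\le\operatorname{dist}(x,Z)+4\eta$. Thus $\frac34r\le\operatorname{dist}(x,Z)\le\frac23$. The ball $B'=B(x,r/4)$ is at distance at least $r/2$ from $Z$ and misses both $Y$ and $\mathbb H$. So it is covered by red tubes.

The level $l$ of any tube meeting $B'$ satisfies $3n3^{-l}\ge r/2$. Let $k$ and $k'$ be the smallest and largest such levels. Then $B'$ lies in the $\kappa\theta3^{-k}$-neighbourhood of $\Gamma_{k'}$. The grid $\Gamma_{k'}$ has mesh at least $r/(12n)$, so some point of $B'$ is at distance at least $r/C_1$ from it, with $C_1=C_1(n)$. Hence
$$r\le C_1\kappa\theta3^{-k},\qquad\operatorname{dist}(x,\Gamma_k)\le(C_1+1)\kappa\theta3^{-k}.$$
Neither $C_1$ nor $\rho$ depends on $\kappa$. The claim follows once we fix $\kappa<\rho/(4C_1+4)$.

*The energy.* By the claim, (7.2) and (7.3),
$$\|d^{1-\delta}\nabla u\|_p^p\le\frac C{N^p}\Big(\sum_{k\ge0}\theta^{n-1}(\theta3^{-k})^{(1-\delta)p}\,3^{p\min\{k,N\}}+\eta^{(1-\delta)p}3^{Np}\Big).$$
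Since $N\delta\le1$, each term with $k\le N$ is at most $3^p\theta^{n-1+(1-\delta)p}$. Since $(1-\delta)p\ge\frac12$, the later terms decay geometrically with ratio at most $3^{-1/2}$. By the choice of $\eta$ and $\delta\le\frac12$, the last term is at most $\theta^{n-1+(1-\delta)p}$. Thus
$$\|d^{1-\delta}\nabla u\|_p^p\le C\theta^{n-1+(1-\delta)p}N^{1-p},$$
which proves (7.1). ∎
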